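\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\XX}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\heat}{\mathsf{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathsf{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
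\DeclareMathOperator{\Arg}{Arg}

\title{Codimension-two area on $\RCD$ spaces\\ from the Ginzburg--Landau energy and the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every $\RCD(K,\infty)$ space of finite measure, we prove that the Ginzburg--Landau energies $\Gamma$-converge, with the Euclidean constant, to a codimension-two area functional. The same functional is the short-time $\Gamma$-limit of a heat kernel energy of circle-valued maps. The lower bound is independent of the dimension and uses neither slicing nor vortex balls. It follows from a sharp Lipschitz truncation theorem for the nuclear norm of the differential.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{General overview}
Geometric measure theory in codimension one is well developed under synthetic lower Ricci bounds. Sets of finite perimeter in $\RCD(K,N)$ spaces have rectifiable boundaries \cite{ABS,BPS}, and Brena--Pasqualetto--Pinamonti \cite{BPP} showed that on these spaces the heat kernel $p_t$ detects Sobolev and BV norms, in the spirit of Bourgain--Brezis--Mironescu \cite{BBM}. For a set $E$ of finite perimeter and finite measure, their formula reads
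\[
\lim_{t\searrow0}\frac1{\sqrt t}\iint p_t(x,y)|\chi_E(x)-\chi_E(y)|^2\dm(x)\dm(y)=\frac2{\sqrt\pi}|\mathrm D\chi_E|(\XX).
\]
Thus the heat flow measures hypersurfaces, seen as singular sets of two-valued maps. The aim of this paper is to pass to codimension two, that is, to singular sets of circle-valued maps.
\medskip

In the smooth setting, the standard approximation of area in codimension two is the Ginzburg--Landau energy
\[
E_\eps(u):=\int\frac12|\dd u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\dm,\qquad u\colon\XX\to\CC.
\]
Jerrard--Soner \cite{JS} and Alberti--Baldo--Orlandi \cite{ABO} proved that on domains of $\RR^n$ the functionals $E_\eps/|\log\eps|$ $\Gamma$-converge to $\pi$ times the mass of integral $(n-2)$-boundaries. Closed manifolds were treated by Canevari--Dipasquale--Orlandi \cite{CDO}. Nonlocal versions in Euclidean space are due to Solci \cite{Solci} and Caselli--Freguglia--Picenni \cite{CFP}, and the heat kernel energy of circle-valued maps underlies the thresholding scheme studied by Laux--Yip \cite{LY}.

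The classical route to the lower bound is to reduce to the plane, by slicing or discretization, and then to use the vortex ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}. This route is closed on $\RCD$ spaces. Such a space may have a dense set of conical singularities precisely in codimension two, may contain no open subset that is a manifold \cite{HNW}, and may be infinite-dimensional. We know of no earlier $\Gamma$-convergence result in codimension two in this setting, nor of a sharp lower bound on smooth manifolds that is uniform under a lower Ricci bound alone.

\subsection*{Statement of results}
Throughout, $(\XX,\dist,\mass)$ is an $\RCD(K,\infty)$ space with full support and $\mass(\XX)<\infty$. This covers all compact $\RCD(K,N)$ spaces, collapsed or not, and Gaussian measures on Hilbert spaces. We write $K^-:=\max\{-K,0\}$, and $D\subset\CC$ is the open unit disc. For $u=u^1+iu^2\in W^{1,2}(\XX;\CC)$ set
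\[
j(u):=u^1\dd u^2-u^2\dd u^1\in L^1(T^*\XX),\qquad |Ju|:=|\dd u^1\wedge\dd u^2|\in L^1(\mass).
\]
Let $\mathcal Z\subseteq L^1(T^*\XX)$ be the closed linear span of the forms $j(w)$ with $w\in W^{1,2}(\XX;\Sph)$. The \emph{vorticity} of $u$ is the class
\[
\JJ u:=\frac1{2\pi}[j(u)]\in\VV:=L^1(T^*\XX)/\mathcal Z,
\]
and $\|\cdot\|$ denotes the quotient norm of $\VV$. On a closed oriented manifold $\mathcal Z$ consists of the closed forms. There $\JJ u$ can be identified with the normalized Jacobian $\frac1\pi\dd u^1\wedge\dd u^2$, and convergence in $\VV$ is flat convergence.

We define area by relaxation, as Miranda \cite{Miranda} did for the perimeter; compare the relaxed Jacobian of \cite{FFM}.

\begin{defn}\label{def:mass}
A sequence of Lipschitz maps $v_h\colon\XX\to\overline D$ is \emph{concentrating} if $\int_{\{|v_h|<1\}}(1+|\dd v_h|)\dm\to0$. The \emph{mass} of $T\in\VV$ is
\[
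\MM(T):=\inf\Big\{\liminf_{h\to\infty}\frac1\pi\int|Jv_h|\dm\ :\ (v_h)\text{ is concentrating and }\JJ v_h\to T\Big\}\in[0,+\infty].
\]
\end{defn}

On a manifold, $\frac1\pi\int|Jv|\dm$ is the mean area of the fibres $v^{-1}(y)$, $y\in D$, and $\MM$ is the usual mass of integral boundaries (Remark \ref{rem:smooth}). The definition involves neither the curvature nor the heat flow. Our main result is the following.

\begin{thm}\label{main1}
The functionals $E_\eps/|\log\eps|$ $\Gamma$-converge to $\pi\MM$ as $\eps\searrow0$, in the following sense.
\begin{itemize}
\item[\rm i)] If $u_\eps\in W^{1,2}(\XX;\CC)$ and $\JJ u_\eps\to T$, then $\liminf E_\eps(u_\eps)/|\log\eps|\ge\pi\MM(T)$.
\item[\rm ii)] If $\MM(T)<\infty$, there are Lipschitz maps $u_\eps\colon\XX\to\overline D$ such that $\JJ u_\eps\to T$ and $E_\eps(u_\eps)/|\log\eps|\to\pi\MM(T)$.
\end{itemize}
\end{thm}

The lower bound is quantitative, and the only feature of the space that enters its error terms is the number $K^-\mass(\XX)$ (Proposition \ref{lower}). It fails without a curvature assumption (Remark \ref{rem:cone}).

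Next comes the codimension-two counterpart of the formula of \cite{BPP}. Let $\heat_t$ be the heat flow and put
\[
H_t(u):=\frac1t\iint p_t(x,y)|u(x)-u(y)|^2\dm(x)\dm(y).
\]

\begin{thm}\label{main2}
On circle-valued maps, the functionals $H_t/|\log t|$ $\Gamma$-converge to $2\pi\MM$ as $t\searrow0$, in the following sense.
\begin{itemize}
\item[\rm i)] If $u_t\colon\XX\to\Sph$ are Borel and $\JJ(\heat_tu_t)\to T$, then $\liminf H_t(u_t)/|\log t|\ge2\pi\MM(T)$.
\item[\rm ii)] If $\MM(T)<\infty$, there are Borel maps $u_t\colon\XX\to\Sph$ such that $\JJ(\heat_tu_t)\to T$ and $H_t(u_t)/|\log t|\to2\pi\MM(T)$.
\end{itemize}
\end{thm}

When the space is non-collapsed and orientable, Jacobians are metric currents in the sense of Ambrosio--Kirchheim \cite{AK}, and we also obtain compactness and rectifiability. The $(n-2)$-current $\mathsf T_u$ dual to $\frac1\pi\dd u^1\wedge\dd u^2$ is defined in \eqref{eq:Tu}, and $\mathbf M$ is the mass of currents.

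\begin{thm}\label{main3}
Let $(\XX,\dist,\mathcal H^n)$, $n\ge2$, be a compact orientable non-collapsed $\RCD(K,n)$ space without boundary. If $E_\eps(u_\eps)\le C_0|\log\eps|$, then along a subsequence $\mathsf T_{u_\eps}$ converges weakly to an integral $(n-2)$-current $\mathsf T$ with
\[
\partial\mathsf T=0,\qquad\pi\mathbf M(\mathsf T)\le\liminf_{\eps\searrow0}\frac{E_\eps(u_\eps)}{|\log\eps|}.
\]
\end{thm}

All the lower bounds come from one estimate. For $u\colon\XX\to\RR^k$, let $|\dd u|$ be the Hilbert--Schmidt norm of the differential and $|\dd u|_*$ its nuclear norm, that is, the sum of its singular values.

\begin{thm}\label{trunc}
Let $u\in W^{1,2}(\XX;\RR^k)$ be bounded. For $\lambda>0$, let $\omega_u(\lambda)$ be the infimum of $\mass(\{v\ne u\})$ over all Lipschitz maps $v\colon\XX\to\RR^k$ with $|v|\le\|u\|_{L^\infty}$ and $|\dd v|_*\le\lambda$. Then
\begin{equation}\label{eq:trunc}
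\int_0^\infty\lambda\,\omega_u(\lambda)\,\dd\lambda\le\int|\dd u|^2+|\dd u|_*^2+K^-|u|^2\dm.
\end{equation}
\end{thm}

Lipschitz truncation goes back to Liu \cite{Liu}, and dimension-free versions on $\RCD(K,\infty)$ spaces were proved by Ambrosio--Bru\`e--Trevisan \cite{ABT} and Carbonaro--Tamanini--Trevisan \cite{CTT}. What we need from \eqref{eq:trunc} is its exact form, which loses nothing on a vortex.

We do not treat infinite measures or higher codimension. We prove compactness only in the setting of Theorem \ref{main3}, and we leave open whether $\MM$ agrees with $\mathbf M$ on all the spaces considered there.

\subsection*{Strategy of the proof}
Suppose first that $u$ is circle-valued and $K=0$. Then $\dd u$ has rank one, so the right-hand side of \eqref{eq:trunc} is $2\int|\dd u|^2\dm$. A truncation $v$ at level $\lambda$ satisfies $|Jv|\le\lambda^2/4$, and $|Jv|=0$ where $v=u$. Hence the energy $\frac12\int|\dd u|^2\dm$ dominates the integral of the total Jacobian of the truncations with respect to $\dd\lambda/\lambda$. Letting $\lambda$ range between $1$ and $1/\eps$ produces the factor $|\log\eps|$, with the right constant. The core $\{|u|<1\}$ is handled by truncating twice.

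The idea behind Theorem \ref{trunc} is to minimize, in the manner of Alt--Caffarelli \cite{AC},
\[
\int|\dd v|^2\dm+\int_{\{v\ne u\}}\Big(\frac{\lambda^2}2-|\dd u|_*^2\Big)\dm.
\]
Formally, $v$ is harmonic on $\{v\ne u\}$, so $|\dd v|_*$ is subharmonic there by Bochner's formula. On the free boundary, $\dd v-\dd u$ has rank one and norm $(\lambda^2/2-|\dd u|_*^2)^{1/2}$, which forces $|\dd v|_*\le\lambda$. Moreover, the derivative of the minimum with respect to $\lambda^2/2$ is $\mass(\{v\ne u\})$, and integrating it gives \eqref{eq:trunc}. This argument is only heuristic, since no free boundary regularity is available. We replace the unknown set by a phase field that is constrained to be a supersolution of a penalized obstacle problem. The constraint makes every step an exact inequality between Sobolev functions. Obstacle problems have recently replaced covering arguments in other dimension-free estimates, starting with Ouyang--Spector--Stockdale \cite{OSS}.

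For the upper bound we project onto the circle from a random centre, a device of Hardt--Kinderlehrer--Lin \cite{HKL}, after a linear change of the target that makes the differential nearly conformal.

\section{Preliminaries}
\subsection{Sobolev calculus}
We use the cotangent module of Gigli \cite{Gigli}, with its pointwise scalar product, the Leibniz and chain rules, and locality: $\dd f=\dd g$ a.e.\ on $\{f=g\}$.

Given $\alpha=(\alpha^1,\dots,\alpha^k)\in L^2(T^*\XX)^k$, let $\Gamma$ be its Gram matrix, $\Gamma^{ab}=\langle\alpha^a,\alpha^b\rangle$, and put
\[
|\alpha|:=\sqrt{\tr\Gamma},\qquad|\alpha|_*:=\tr\sqrt\Gamma.
\]
At a.e.\ point, finitely many forms have the same Gram matrix as some vectors of a Euclidean space. So the usual matrix facts hold a.e.: $|\cdot|_*$ is a norm, $|\alpha|\le|\alpha|_*\le\sqrt k|\alpha|$, and $|\xi\otimes\eta|_*=|\xi||\eta|$ for $\xi\colon\XX\to\RR^k$ and a single form $\eta$.

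For $u\colon\XX\to\CC=\RR^2$ and $\alpha=\dd u$ we have $|Ju|=\sqrt{\det\Gamma}$. Therefore
\begin{equation}\label{eq:alg}
|\dd u|_*^2=|\dd u|^2+2|Ju|,\qquad|Ju|\le\tfrac14|\dd u|_*^2,\qquad|Ju|=0\ \text{ a.e.\ on }\{|u|=1\}.
\end{equation}
The last fact holds because $u^1\dd u^1+u^2\dd u^2=0$ a.e.\ on that set.

The space $\mathcal Z$ contains $\dd\phi=j(e^{i\phi})$ for every $\phi\in W^{1,2}(\XX)$. With $a\times b:=a^1b^2-a^2b^1$, bounded maps $u,v\in W^{1,2}(\XX;\CC)$ satisfy $j(u)-j(v)=(u-v)\times\dd(u+v)-\dd(u\times v)$. Hence
\begin{equation}\label{eq:flat}
\|\JJ u-\JJ v\|\le\|u-v\|_{L^2}\big(\|\dd u\|_{L^2}+\|\dd v\|_{L^2}\big).
\end{equation}

\subsection{Heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}
We recall from \cite{AGS} that $\heat_t=e^{t\Delta}$ is a symmetric Markov semigroup with a kernel $p_t$. It maps bounded functions to Lipschitz functions, with Lipschitz constant at most $C(K,t)\|f\|_{L^\infty}$. A Sobolev function with $|\dd f|\le\lambda$ has a $\lambda$-Lipschitz representative. By the spectral theorem,
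\begin{equation}\label{eq:close}
\|\heat_tf-f\|_{L^2}\le\sqrt t\,\|\dd f\|_{L^2}.
\end{equation}

Gigli \cite{Gigli} constructed the Hodge heat flow, a semigroup of linear operators $\mathsf H_t$ on $L^2(T^*\XX)$ with $\mathsf H_t\dd f=\dd\heat_tf$ for $f\in W^{1,2}(\XX)$. Braun \cite{Braun} proved the Hess--Schrader--Uhlenbrock inequality on every $\RCD(K,\infty)$ space:
\begin{equation}\label{eq:HSU}
|\mathsf H_t\eta|\le e^{-Kt}\heat_t|\eta|\quad\text{a.e., for all }\eta\in L^2(T^*\XX)\text{ and }t\ge0.
\end{equation}

\begin{lem}\label{cpt}
A family that is bounded in both $W^{1,2}(\XX)$ and $L^\infty(\mass)$ is precompact in $L^2(\mass)$.
\end{lem}
\begin{proof}
For fixed $t>0$, its image under $\heat_t$ is uniformly bounded and equi-Lipschitz. Since $\XX$ is separable, every sequence in the image has a subsequence that converges pointwise, hence in $L^2(\mass)$. Now use \eqref{eq:close}.
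\end{proof}

\subsection{Metric currents}
This subsection is needed only for Theorem \ref{main3}, whose hypotheses we assume here. By Brena--Bru\`e--Pigati \cite{BBP}, there is $\mathsf o\in L^\infty(\Lambda^nT^*\XX)$ with $|\mathsf o|=1$ such that
\[
S(f,\varphi_1,\dots,\varphi_n):=\int f\,\langle\mathsf o,\dd\varphi_1\wedge\dots\wedge\dd\varphi_n\rangle\dm
\]
is a metric current with $\partial S=0$. By the area formula in the rectifiable charts of $\XX$, it is integer rectifiable with multiplicity one. For $u\in W^{1,2}(\XX;\CC)$ and a tuple $\tau=(f,\varphi_1,\dots,\varphi_{n-2})$ of Lipschitz functions, write $\dd\varphi:=\dd\varphi_1\wedge\dots\wedge\dd\varphi_{n-2}$ and set
\begin{equation}\label{eq:Tu}
\mathsf T_u(\tau):=\frac1\pi\int f\,\langle\mathsf o,\dd u^1\wedge\dd u^2\wedge\dd\varphi\rangle\dm=-\frac1{2\pi}\int\langle\mathsf o,\dd f\wedge j(u)\wedge\dd\varphi\rangle\dm.
\end{equation}
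The second equality follows from $\partial S=0$ when $u$ is Lipschitz, and by density in general. The current $\mathsf T_u$ is a cycle, and $\mathbf M(\mathsf T_u)\le\frac1\pi\int|Ju|\dm$.

We use the following results of \cite[Theorems 5.2, 5.6, 5.7 and 8.5]{AK}. For a Lipschitz map $v\colon\XX\to\RR^2$, the slices $S_y:=\langle S,v,y\rangle$ are integral $(n-2)$-cycles for a.e.\ $y$. They satisfy
\begin{equation}\label{eq:slice}
\int\mathbf M(S_y)\,\dd y=\pi\mathbf M(\mathsf T_v),\qquad\int\psi(y)S_y(\tau)\,\dd y=S\big(f\,\psi(v),v^1,v^2,\varphi\big)
\end{equation}
for all $\psi\in C_c(\RR^2)$. A sequence of cycles of bounded mass in a compact space has a weakly convergent subsequence. The limit is integral if the cycles are, and the mass is lower semicontinuous.

\section{Main part}
\subsection{Auxiliary results}
The first lemma carries all the information on the curvature that the lower bound needs.

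\begin{lem}\label{BE}
For $f\in W^{1,2}(\XX;\RR^k)$ and $t\ge0$ we have $|\dd\heat_tf|_*\le e^{-Kt}\heat_t|\dd f|_*$ a.e.
\end{lem}
\begin{proof}
Fix $\delta>0$. Choose unit vectors $e_1,\dots,e_M\in\RR^k$ whose convex hull contains the ball of radius $(1+\delta)^{-1}$ about the origin. Then there are Borel functions $c_i$ on the unit sphere with $\xi=\sum_ic_i(\xi)e_i$ and $\sum_i|c_i(\xi)|\le1+\delta$.

Let $\xi_1(x),\dots,\xi_k(x)$ be a Borel orthonormal eigenbasis of the Gram matrix of $\dd f$, and put $\eta_a:=\sum_b\xi_a^b\,\dd f^b$. Then $\dd f=\sum_a\xi_a\otimes\eta_a$ and $\sum_a|\eta_a|=|\dd f|_*$. The forms $\alpha_i:=\sum_ac_i(\xi_a)\eta_a$ thus satisfy
\[
\dd f=\sum_ie_i\otimes\alpha_i,\qquad\sum_i|\alpha_i|\le(1+\delta)|\dd f|_*.
\]
The vectors $e_i$ are constant, so $\dd\heat_tf=\sum_ie_i\otimes\mathsf H_t\alpha_i$. By \eqref{eq:HSU} we get $|\dd\heat_tf|_*\le(1+\delta)e^{-Kt}\heat_t|\dd f|_*$. Let $\delta\searrow0$.
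\end{proof}

We now set up the phase field problem. Fix a bounded $u\in W^{1,2}(\XX;\RR^k)$ and a parameter $\Lambda\ge1$, and put
\[
g:=|\dd u|_*,\qquad\kappa:=K^-+\Lambda^{-1},\qquad\beta(s):=1-\big((1-s)^+\big)^3\quad(s\ge0).
\]
The function $\beta$ is $C^2$, non-decreasing and concave. It satisfies $\beta(0)=0$, $\beta=1$ on $[1,\infty)$, and
\begin{equation}\label{eq:beta}
s\beta'(s)\le\beta(s),\qquad|\beta''|\le6,\qquad1-\beta\le\beta'.
\end{equation}
Let $\mathcal A$ be the set of all $\sigma\in W^{1,2}(\XX)$ with $0\le\sigma\le1$ such that
\begin{equation}\label{eq:super}
\int\langle\dd\sigma,\dd\phi\rangle+\big(\Lambda^{-1}\sigma+\Lambda\beta(\sigma)\big)\phi\dm\ge0\quad\text{for all bounded }\phi\in W^{1,2}(\XX),\ \phi\ge0.
\end{equation}
Note that $0\in\mathcal A$. For $\ell\ge0$, $v\in W^{1,2}(\XX;\RR^k)$ and $\sigma\in\mathcal A$, define
\[
\GG_\ell(v,\sigma):=\int|\dd v|^2+\kappa|v|^2+\Lambda\beta'(\sigma)|v-u|^2+\beta(\sigma)(\ell-g^2)\dm.
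\]
The function $\beta(\sigma)$ plays the role of the characteristic function of $\{v\ne u\}$.

\begin{lem}\label{key}
The functional $\GG_\ell$ has a minimizer $(v,\sigma)$ with $|v|\le\|u\|_{L^\infty}$. If $\ell=\lambda^2/2$ with $\lambda>0$, then $|\dd v|_*\le\lambda$ a.e.
\end{lem}
\begin{proof}
\textsc{Step 1: existence.} Projecting $v$ onto the ball of radius $\|u\|_{L^\infty}$ does not increase $\GG_\ell$. Taking $\phi=1-\sigma$ in \eqref{eq:super} shows that $\mathcal A$ is bounded in $W^{1,2}(\XX)$. By Lemma \ref{cpt}, there is then a minimizing sequence that converges a.e.\ and weakly in $W^{1,2}$, with $|v|\le\|u\|_{L^\infty}$ along it. The constraint \eqref{eq:super} passes to the limit and $\GG_\ell$ is lower semicontinuous, so the limit $(v,\sigma)$ is a minimizer.

From now on $\beta,\beta',\beta''$ are evaluated at $\sigma$ unless another argument is shown, and
\[
\mu:=\Lambda\beta',\qquad z:=|v-u|,\qquad N:=|\dd v|_*.
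\]
Minimality in $v$ gives
\begin{equation}\label{eq:EL}
\Delta v=\kappa v+\mu(v-u).
\end{equation}
Since $\mu,u,v$ are bounded Sobolev functions, $\Delta v\in W^{1,2}(\XX;\RR^k)$.

\textsc{Step 2: an adjoint function.} Fix $f\in L^\infty(\mass)$ with positive essential infimum, and let $\zeta\in W^{1,2}(\XX)$ solve
\begin{equation}\label{eq:adj}
-\Delta\zeta+(\Lambda^{-1}+\mu)\zeta=f.
\end{equation}
By the maximum principle, $0\le\zeta\le\Lambda\|f\|_{L^\infty}$. We claim that
\begin{equation}\label{eq:ab}
\int\mu\zeta\dm\le\int f\dm,\qquad\int|\beta''||\dd\sigma|^2\zeta\dm\le\int f\dm.
\end{equation}
The first inequality follows by integrating \eqref{eq:adj}. For the second, take $\phi=\beta'\zeta$ in \eqref{eq:super}. Using $\sigma\beta'\le\beta$ and then \eqref{eq:adj}, we find
\[
\int|\beta''||\dd\sigma|^2\zeta\dm\le\int\big\langle\dd(\beta(\sigma)),\dd\zeta\big\rangle+(\Lambda^{-1}+\mu)\beta\zeta\dm=\int f\beta\dm\le\int f\dm.
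\]

\textsc{Step 3: varying the phase field.} For $t>0$ let $\tilde\sigma:=\sigma+t\Lambda\zeta$. Taylor's formula and \eqref{eq:beta} give $\beta(\tilde\sigma)-\beta(\sigma)\ge t\mu\zeta-3t^2\Lambda^2\zeta^2$. Together with \eqref{eq:super} and \eqref{eq:adj}, this yields, in the weak sense,
\[
-\Delta\tilde\sigma+\Lambda^{-1}\tilde\sigma+\Lambda\beta(\tilde\sigma)\ge\Lambda\big(tf-3t^2\Lambda^2\zeta^2\big).
\]
The right-hand side is non-negative for small $t$, so $\tilde\sigma$ satisfies \eqref{eq:super}.

The same is true of $\sigma_t:=\min\{\tilde\sigma,1\}$. To see this, let $\chi_\delta(s):=\min\{1,(1-s)^+/\delta\}$ and test the inequality for $\tilde\sigma$ with $\chi_\delta(\tilde\sigma)\phi$. Drop the non-positive term $\phi\chi_\delta'(\tilde\sigma)|\dd\tilde\sigma|^2$ and let $\delta\searrow0$. This gives \eqref{eq:super} for $\sigma_t$ with the integral restricted to $\{\tilde\sigma<1\}$. On the complement, $\dd\sigma_t=0$ and the remaining term is non-negative. Hence $\sigma_t\in\mathcal A$.

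The functions $\beta$ and $\beta'$ take the same values at $\sigma_t$ and at $\tilde\sigma$. By minimality,
\[
0\le\frac{\dd}{\dd t}\Big|_{t=0^+}\GG_\ell(v,\sigma_t)=\int\big(\Lambda^2\beta''z^2+\mu(\ell-g^2)\big)\zeta\dm.
\]
In view of \eqref{eq:ab}, we conclude that
\begin{equation}\label{eq:c}
\int\big(\mu g^2+\Lambda^2|\beta''|z^2\big)\zeta\dm\le\ell\int f\dm.
\end{equation}

\textsc{Step 4: the curvature bound.} Since $\Delta v\in W^{1,2}$, the quotient $(\heat_tv-v)/t=\frac1t\int_0^t\heat_s\Delta v\,\dd s$ converges to $\Delta v$ in $W^{1,2}$ as $t\searrow0$. Taking differentials and using \eqref{eq:EL}, we get
\[
\big(1+t(\kappa+\mu)\big)\dd v=\dd\heat_tv+t\mu\,\dd u-t\,(v-u)\otimes\dd\mu+t\,r_t,
\]
where $r_t\to0$ in $L^2$. The term $(v-u)\otimes\dd\mu$ has rank one, so its nuclear norm is $z|\dd\mu|$. Lemma \ref{BE} now gives
\[
(\kappa+\mu)N\le\frac{e^{-Kt}\heat_tN-N}t+\mu g+z|\dd\mu|+|r_t|_*.
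\]
Multiply by $\zeta$, integrate, move $\heat_t$ onto $\zeta$, and let $t\searrow0$. Since $(\kappa+K+\mu-\Delta)\zeta=f+(K^-+K)\zeta\ge f$, we obtain
\begin{equation}\label{eq:d}
\int fN\dm\le\int\big(\mu g+z|\dd\mu|\big)\zeta\dm.
\end{equation}

\textsc{Step 5: conclusion.} We have $|\dd\mu|=\Lambda|\beta''||\dd\sigma|$. By Young's inequality,
\[
\mu g+z|\dd\mu|\le\frac\lambda4\big(\mu+|\beta''||\dd\sigma|^2\big)+\frac1\lambda\big(\mu g^2+\Lambda^2|\beta''|z^2\big).
\]
Combining \eqref{eq:d}, \eqref{eq:ab} and \eqref{eq:c}, we find
\[
\int fN\dm\le\Big(\frac\lambda2+\frac\ell\lambda\Big)\int f\dm=\lambda\int f\dm.
\]
Choosing $f=\chi_{\{N>\lambda\}}+\delta$ and letting $\delta\searrow0$ shows that $N\le\lambda$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
Let $B$ be the right-hand side of \eqref{eq:trunc}, and put $B_\Lambda:=B+\Lambda^{-1}\|u\|_{L^2}^2$ and $\Phi(\ell):=\min\GG_\ell$. Comparison with $(u,0)$ gives
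\begin{equation}\label{eq:Phi}
-\int g^2\dm\le\Phi(\ell)\le B_\Lambda-\int g^2\dm\qquad\text{for all }\ell\ge0.
\end{equation}
Fix $0=\ell_0<\ell_1<\dots<\ell_q$, and let $(v_{i,\Lambda},\sigma_{i,\Lambda})$ be the minimizer of $\GG_{\ell_i}$ given by Lemma \ref{key}. Write $\rho_{i,\Lambda}:=\beta(\sigma_{i,\Lambda})$. Using this pair as a competitor for $\GG_{\ell_{i-1}}$, we get
\[
(\ell_i-\ell_{i-1})\int\rho_{i,\Lambda}\dm\le\Phi(\ell_i)-\Phi(\ell_{i-1}).
\]
Summing over $i$ and using \eqref{eq:Phi},
\begin{equation}\label{eq:sum}
\sum_{i=1}^q(\ell_i-\ell_{i-1})\liminf_{\Lambda\to\infty}\int\rho_{i,\Lambda}\dm\le B.
\end{equation}

Fix $i\ge1$ and a sequence $\Lambda\to\infty$ that realizes the $i$-th lower limit. By Lemmas \ref{key} and \ref{cpt}, we may assume that $v_{i,\Lambda}\to v$ in $L^2$ and weakly in $W^{1,2}$. The conditions $|v|\le\|u\|_{L^\infty}$ and $|\dd v|_*\le\sqrt{2\ell_i}$ define a closed convex subset of $W^{1,2}$, so they hold for the limit. In particular $v$ is Lipschitz. By \eqref{eq:beta} and \eqref{eq:Phi},
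\[
\int(1-\rho_{i,\Lambda})|v_{i,\Lambda}-u|^2\dm\le\frac{B_\Lambda}\Lambda\to0,
\]
and hence $\int(1-\rho_{i,\Lambda})|v-u|^2\dm\to0$. For every $\delta>0$,
\[
\mass(\{|v-u|>\delta\})\le\int\rho_{i,\Lambda}\dm+\delta^{-2}\int(1-\rho_{i,\Lambda})|v-u|^2\dm.
\]
Letting $\Lambda\to\infty$ and then $\delta\searrow0$, we see that $\omega_u(\sqrt{2\ell_i})$ is at most the $i$-th lower limit in \eqref{eq:sum}.

Thus every lower Riemann sum of the non-increasing function $\ell\mapsto\omega_u(\sqrt{2\ell})$ is at most $B$. Its integral over $(0,\infty)$ is the left-hand side of \eqref{eq:trunc}.
\end{proof}

We turn to the Ginzburg--Landau energy. The next statement takes the place of the ball construction.

\begin{prop}\label{lower}
Let $L:=|\log\eps|\ge64$ with $\eps<1$, and let $u\in W^{1,2}(\XX;\CC)$ satisfy $E_\eps(u)\le C_0L$. Then there is a Lipschitz map $v\colon\XX\to\overline D$ such that
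\begin{gather}
\int|Jv|\dm\le\frac{E_\eps(u)}L+\frac C{\sqrt L},\label{eq:low1}\\
\|j(u)-j(v)\|_{L^1}+\int_{\{|v|<1\}}(1+|\dd v|)\dm\le C\sqrt L\,e^{-\sqrt L}.\label{eq:low2}
\end{gather}
The constant $C$ depends only on $C_0$ and $K^-\mass(\XX)$.
\end{prop}
\begin{proof}
Write $E:=E_\eps(u)$ and $R:=e^{\sqrt L}$. We use Theorem \ref{trunc} in the following form, which takes \eqref{eq:alg} into account. Given a Sobolev map $w\colon\XX\to\overline D$ and $0<a<b$, there are $\lambda\in[a,b]$ and a Lipschitz map $w'\colon\XX\to\overline D$ such that
\begin{equation}\label{eq:select}
|\dd w'|_*\le\lambda,\qquad\lambda^2\mass(\{w'\ne w\})\le\frac{B(w)}{\log(b/a)},
\end{equation}
where $B(w):=2\int(|\dd w|^2+|Jw|)\dm+K^-\mass(\XX)+1$.

\textsc{Step 1: normalizing the modulus.} Let $\delta:=L^{-1/2}$, $M:=\max\{|u|,1-\delta\}$ and $w:=u/M$. Then $|\dd w|\le|\dd u|/(1-\delta)$, and $1-|u|^2\ge\delta$ on $\{|w|<1\}$. Hence
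\[
\int|\dd w|^2\dm\le2E+C\sqrt L,\qquad\mass(\{|w|<1\})\le\frac{4\eps^2E}{\delta^2}\le C\eps^2L^2.
\]
Also $j(w)=j(u)/M^2$, so $|j(u)-j(w)|\le2\big|1-|u|^2\big||\dd u|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:juw}
\|j(u)-j(w)\|_{L^1}\le C\eps L.
\end{equation}

\textsc{Step 2: first truncation.} Since $|Jw|\le\frac12|\dd w|^2$, we have $B(w)\le CL$. Apply \eqref{eq:select} to $w$ on the interval $[R^{-2}\eps^{-1},R^{-1}\eps^{-1}]$, for which $\log(b/a)=\sqrt L$. Call the outcome $\lambda_1$ and $w_1$. The set $U_1:=\{w_1\ne w\}\cup\{|w|<1\}$ satisfies
\[
\lambda_1^2\mass(U_1)\le C\sqrt L+CL^2R^{-2}\le C\sqrt L.
\]
Outside $U_1$ we have $\dd w_1=\dd w$ and $|Jw_1|=0$ a.e. On $U_1$, both $|\dd w_1|^2$ and $|Jw_1|$ are at most $\lambda_1^2$. Therefore
\[
B(w_1)\le4E+C\sqrt L.
\]

\textsc{Step 3: second truncation.} Apply \eqref{eq:select} to $w_1$ on the interval $[R,R^{-3}\eps^{-1}]$, for which $\log(b/a)=L-4\sqrt L\ge L/2$. Call the outcome $\lambda_2$ and $v$, and let $U:=U_1\cup\{v\ne w_1\}$. Since $\lambda_2\le\lambda_1/R$,
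\[
\lambda_2^2\mass(U)\le\frac{C\sqrt L}{R^2}+\frac{4E+C\sqrt L}{L-4\sqrt L}\le\frac{4E}L+\frac C{\sqrt L}.
\]
Outside $U$ we have $v=w$ and $|v|=1$. By \eqref{eq:alg}, $\int|Jv|\dm\le\frac14\lambda_2^2\mass(U)$, which proves \eqref{eq:low1}.

Finally, $\lambda_2\ge R$ and $\lambda_2^2\mass(U)\le C$, so
\[
\int_U(1+|\dd v|+|\dd w|)\dm\le(1+\lambda_2)\mass(U)+\mass(U)^{1/2}\|\dd w\|_{L^2}\le\frac{C\sqrt L}R.
\]
Since $|j(v)-j(w)|\le(|\dd v|+|\dd w|)\chi_U$, this and \eqref{eq:juw} give \eqref{eq:low2}.
\end{proof}

The matching construction turns total Jacobian into energy.

\begin{prop}\label{upper}
Let $v\colon\XX\to\overline D$ be Lipschitz and let $\Theta>0$. Then
\[
\limsup_{\eps\searrow0}\ \inf_u\Big(\frac{E_\eps(u)}{|\log\eps|}+\Theta\|\JJ u-\JJ v\|\Big)\le\int|Jv|\dm+\Theta\int_{\{|v|<1\}}|\dd v|\dm,
\]
where the infimum is over all Lipschitz maps $u\colon\XX\to\overline D$.
\end{prop}
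\begin{proof}
\textsc{Step 1: a change of target.} Let $\Gamma$ be the Gram matrix of $\dd v$, which is bounded. For a positive definite symmetric $2\times2$ matrix field $A$, put
\[
\Psi(A):=\frac{\tr(A\Gamma A)}{2\det A}.
\]
If $A_s:=(\Gamma+sI)^{-1/2}$, then $\Psi(A_s)\le\sqrt{\det(\Gamma+sI)}$, and the latter converges uniformly to $|Jv|$ as $s\searrow0$. The fields $\heat_rA_s$, defined entrywise, are Lipschitz, obey the same eigenvalue bounds as $A_s$, and converge to $A_s$ in measure as $r\searrow0$. Hence, given $\eta>0$, we can fix a Lipschitz field $A$, with eigenvalues bounded away from $0$ and $\infty$, such that
\[
\int\Psi(A)\dm\le\int|Jv|\dm+\eta.
\]
Below, $C$ may depend on $A$, $v$ and $\mass(\XX)$, but not on $\eps$ or $y$. For $y\in D$ and $\eps<1$ define
\[
\xi:=A(v-y),\qquad u=u_{\eps,y}:=\frac\xi{\max\{|\xi|,\eps\}}.
\]
For fixed $x\in\XX$, the map $y\mapsto\xi$ is affine with Jacobian $\det A(x)$, and it sends $D$ into $\{|\xi|\le C\}$. In particular, the set of those $y$ with $|\xi|\le\eps$ has area at most $C\eps^2$.

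\textsc{Step 2: mean energy.} On $\{|\xi|\le\eps\}$ the energy density of $u$ is at most $C/\eps^2$. On $\{|\xi|>\eps\}$ the potential vanishes and $|\dd u|=|\xi^\perp\cdot\dd\xi|/|\xi|^2$. Since $|\dd\xi-A\,\dd v|\le C|\xi|$, there we have
\[
|\dd u|^2\le\frac{\xi^\perp\cdot A\Gamma A\,\xi^\perp}{|\xi|^4}+\frac C{|\xi|}.
\]
The integral of the first term over the annulus $\{\eps<|\xi|<C\}$ equals $\pi\tr(A\Gamma A)\log(C/\eps)$. By Fubini's theorem,
\begin{equation}\label{eq:meanE}
\frac1\pi\int_DE_\eps(u_{\eps,y})\,\dd y\le|\log\eps|\int\Psi(A)\dm+C.
\end{equation}

\textsc{Step 3: mean vorticity.} Where $v\ne y$, define the circle-valued map and the angle
\[
q:=\frac{(v-y)(1-\bar yv)}{|v-y||1-\bar yv|},\qquad\theta:=\Arg\frac\xi{v-y}-\Arg(1-\bar yv).
\]
Both complex numbers in the definition of $\theta$ have positive real part, so $\theta$ is a bounded smooth function of $(A,v)$ away from $v=y$. Since $|1-\bar yv|\ge|v-y|$,
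\[
|\dd q|\le\frac{2|\dd v|}{|v-y|},\qquad|\dd\theta|\le\frac C{|v-y|}.
\]
The function $\phi:=|u|\theta$, extended by $0$ where $v=y$, is a Lipschitz function of $(A,v)$, with $|\dd\phi|\le C/\eps$. So on $\{|\xi|\le\eps\}$ we have $|j(u)-j(v)-\dd\phi|\le C/\eps$.

On $\{|\xi|>\eps\}$ we have $u=e^{i\phi}q$, whence $j(u)-j(v)-\dd\phi=j(q)-j(v)$. This form vanishes a.e.\ on $\{|v|=1\}$, because there $(v-y)(1-\bar yv)=v|1-\bar yv|^2$ and so $q=v$. On $\{|v|<1\}$ its norm is at most $(1+2/|v-y|)|\dd v|$. As $\frac1\pi\int_D|v-y|^{-1}\dd y\le2$, we conclude that
\begin{equation}\label{eq:meanJ}
\frac1\pi\int_D\|\JJ u_{\eps,y}-\JJ v\|\,\dd y\le\frac5{2\pi}\int_{\{|v|<1\}}|\dd v|\dm+C\eps.
\end{equation}
The infimum in the statement is at most the mean over $y\in D$. Combine \eqref{eq:meanE} and \eqref{eq:meanJ}, let $\eps\searrow0$, and then let $\eta\searrow0$.
\end{proof}

\subsection{Proof of the main results}
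\begin{proof}[Proof of Theorem \ref{main1}]
i) We may assume that the lower limit is finite and is attained along a sequence $\eps\searrow0$. Proposition \ref{lower} gives a concentrating sequence $v_\eps$ with $\|\JJ v_\eps-\JJ u_\eps\|\to0$ and $\int|Jv_\eps|\dm\le E_\eps(u_\eps)/|\log\eps|+o(1)$. The claim follows from Definition \ref{def:mass}.

ii) Apply Proposition \ref{upper} to each term of a concentrating sequence $(v_h)$ with $\JJ v_h\to T$. Let $h\to\infty$ and take the infimum over such sequences. For every $\Theta>0$ this gives
\[
\limsup_{\eps\searrow0}\ \inf_u\Big(\frac{E_\eps(u)}{|\log\eps|}+\Theta\|\JJ u-T\|\Big)\le\pi\MM(T).
\]
The same then holds with $\Theta=\Theta_\eps$ tending to infinity slowly enough. Almost minimizers $u_\eps$ satisfy $\JJ u_\eps\to T$ and $\limsup E_\eps(u_\eps)/|\log\eps|\le\pi\MM(T)$. By i), the energies converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
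If $\nu$ is the spectral measure of $f\in L^2(\mass;\CC)$ for $-\Delta$, then $H_t(f)=\frac2t\int(1-e^{-ts})\,\dd\nu(s)$. Hence $\sqrt{H_t}$ is a seminorm, and
\begin{gather}
H_t(f)\le2\|\dd f\|_{L^2}^2,\qquad H_t(f)\le\frac2t\|f\|_{L^2}^2,\label{eq:sp1}\\
2\|\dd\heat_tf\|_{L^2}^2\le H_t(f),\qquad\|f\|_{L^2}^2-\|\heat_tf\|_{L^2}^2\le tH_t(f).\label{eq:sp2}
\end{gather}

i) Let $\eps:=\sqrt{t|\log t|}$, so that $|\log\eps|/|\log t|\to\frac12$. We have $|\heat_tu_t|\le1=|u_t|$, so \eqref{eq:sp2} gives $\int(1-|\heat_tu_t|^2)^2\dm\le tH_t(u_t)$ and
\[
E_\eps(\heat_tu_t)\le\frac14\Big(1+\frac1{|\log t|}\Big)H_t(u_t).
\]
Now apply Theorem \ref{main1} i).

ii) Let $\eps:=\sqrt t/|\log t|$, so that again $|\log\eps|/|\log t|\to\frac12$. Let $w_\eps$ be the maps of Theorem \ref{main1} ii). Put $u_t:=w_\eps/|w_\eps|$, with $u_t:=1$ where $w_\eps=0$. Then
\[
\|u_t-w_\eps\|_{L^2}^2\le4\eps^2E_\eps(w_\eps)\le\frac{Ct}{|\log t|}.
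\]
By \eqref{eq:sp1}, $\sqrt{H_t(u_t)}\le2\sqrt{E_\eps(w_\eps)}+o(1)$. Therefore $\limsup H_t(u_t)/|\log t|\le2\pi\MM(T)$.

By \eqref{eq:close}, $\|\heat_tu_t-w_\eps\|_{L^2}\le C\sqrt{t|\log t|}$. The differentials of $\heat_tu_t$ and $w_\eps$ have $L^2$ norm at most $C\sqrt{|\log t|}$, the former by \eqref{eq:sp2}. So \eqref{eq:flat} gives $\|\JJ(\heat_tu_t)-\JJ w_\eps\|\le C\sqrt t\,|\log t|\to0$. Thus $\JJ(\heat_tu_t)\to T$, and i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Pass to a sequence that attains the lower limit, and let $v=v_\eps$ be given by Proposition \ref{lower}. By \eqref{eq:Tu} and \eqref{eq:low2}, $\mathsf T_{u_\eps}(\tau)-\mathsf T_{v_\eps}(\tau)\to0$ for every $\tau$. The cycles $\mathsf T_{v_\eps}$ have bounded mass, so along a subsequence they converge weakly to a cycle $\mathsf T$. By \eqref{eq:low1}, $\mathsf T$ obeys the stated mass bound. It remains to show that $\mathsf T$ is integral.

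Let $S^\eps_y$ be the slices of $S$ by $v_\eps$. Fix $\tau=(f,\varphi)$ and put $h(y):=S^\eps_y(\tau)$. By \eqref{eq:slice}, the mean of $h$ over $D$ is $\mathsf T_{v_\eps}(\tau)$. For $\psi\in C_c^\infty(D)$, the chain rule and $\partial S=0$ give
\[
\int h\,\partial_1\psi\,\dd y=S\big(f,\psi(v),v^2,\varphi\big)=-S\big(\psi(v),f,v^2,\varphi\big).
\]
The modulus of the right-hand side is at most $C_\tau\|\psi\|_{L^\infty}\int_{\{|v|<1\}}|\dd v|\dm$, and the same bound holds for $\partial_2\psi$. By \eqref{eq:low2}, the total variation of $h$ in $D$ tends to $0$. The Poincar\'e inequality in $D$ yields
\begin{equation}\label{eq:poinc}
\int_D\big|S^\eps_y(\tau)-\mathsf T_{v_\eps}(\tau)\big|\,\dd y\to0.
\end{equation}

For each integer $m$, choose a countable uniformly dense subset of the $m$-Lipschitz functions on $\XX$. Let $(\tau_i)_{i\ge1}$ list all tuples formed from these subsets. By \eqref{eq:poinc}, the function
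\[
F_\eps(y):=\sum_i2^{-i}\min\big\{1,|S^\eps_y(\tau_i)-\mathsf T_{v_\eps}(\tau_i)|\big\}
\]
tends to $0$ in $L^1(D)$, while $\int_D\mathbf M(S_y^\eps)\,\dd y$ stays bounded by \eqref{eq:slice}. Chebyshev's inequality provides points $y_\eps$ such that the slices $S^\eps_{y_\eps}$ are integral cycles of bounded mass and $F_\eps(y_\eps)\to0$. A subsequence of these slices converges weakly to an integral cycle. That cycle agrees with $\mathsf T$ on every $\tau_i$, and hence equals $\mathsf T$ by the continuity of currents.
\end{proof}

We close with three remarks on the limit functional.

\begin{rem}\label{rem:smooth}
Let $\XX$ be a closed connected oriented Riemannian manifold of dimension $n\ge3$. By \cite{CDO}, applied to the trivial bundle, Jacobians of maps with energy $O(|\log\eps|)$ are precompact in $W^{-1,p}$ for $p<n/(n-1)$. In that topology, $E_\eps/|\log\eps|$ $\Gamma$-converges to $\pi$ times the mass of integral $(n-2)$-boundaries. By Hodge theory, convergence of the Jacobians in $W^{-1,p}$ with $p>1$ implies convergence in $\VV$, which in turn implies convergence as distributions. So the two $\Gamma$-limits coincide: $\MM$ is the classical mass on integral boundaries and is $+\infty$ elsewhere.
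\end{rem}

\begin{rem}\label{rem:gauss}
Let $\XX=\CC\times\mathsf Y$, where $\CC$ carries the standard Gaussian measure and $\mathsf Y$ is any $\RCD(K,\infty)$ probability space. Let $z$ be the first coordinate, and let $T$ be the limit of the vorticities of $v_r:=z/\max\{|z|,r\}$ as $r\searrow0$. Then $\MM(T)=\frac1{2\pi}$, the Gaussian density at the origin.

The maps $v_r$ give the upper bound. For the lower bound, take $\psi\in C_c^\infty(\CC)$ between $0$ and the Gaussian density. Integration by parts in $z$ shows that $\frac1\pi\iint\psi\det\partial_zv\,\dd z\,\dd\mass_{\mathsf Y}$ is a bounded linear function of $j(v)$ that vanishes on $\mathcal Z$. It is at most $\frac1\pi\int|Jv|\dm$, and it tends to $\psi(0)$ whenever $\JJ v\to T$.

In particular, the right-hand side of \eqref{eq:trunc} cannot be multiplied by a constant smaller than $1$. Such a constant would carry over to \eqref{eq:low1} and contradict Theorem \ref{main1} ii) for this $T$.
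\end{rem}

\begin{rem}\label{rem:cone}
Let $\XX$ be the closed unit ball about the vertex of a flat cone of angle $2\pi a$, with $a>1$. This space is bi-Lipschitz to a disc, but its curvature is not bounded below. In polar coordinates, the maps $u_\eps:=\min\{1,r/\eps\}e^{i\vartheta/a}$ have energy $\frac\pi a|\log\eps|+O(1)$. Their vorticities converge to a unit point vortex $T$. The integral of the Jacobian on a surface is a bi-Lipschitz invariant, so the argument of Remark \ref{rem:gauss} gives $\MM(T)\ge1$. Hence Theorem \ref{main1} i) fails on this space.
\end{rem}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{ABO} G. Alberti, S. Baldo, G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005).
\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).
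\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).
\bibitem{ABT} L. Ambrosio, E. Bru\`e, D. Trevisan, \emph{Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $\RCD(K,\infty)$ spaces}, Adv. Math. 339 (2018).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AK} L. Ambrosio, B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001.
\bibitem{Braun} M. Braun, \emph{Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel}, J. Funct. Anal. 283 (2022); arXiv:2010.01849.
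\bibitem{BBP} C. Brena, E. Bru\`e, A. Pigati, \emph{Lower Ricci curvature bounds and the orientability of spaces}, arXiv:2412.19288.
\bibitem{BPP} C. Brena, E. Pasqualetto, A. Pinamonti, \emph{Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel}, arXiv preprint, December 2022.
\bibitem{BPS} E. Bru\`e, E. Pasqualetto, D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces}, J. Eur. Math. Soc. 25 (2023).
\bibitem{CDO} G. Canevari, F. L. Dipasquale, G. Orlandi, \emph{The Yang--Mills--Higgs functional on complex line bundles: $\Gamma$-convergence and the London equation}, arXiv:2206.03327.
\bibitem{CTT} A. Carbonaro, L. Tamanini, D. Trevisan, \emph{Boundedness of Riesz transforms on $\RCD(K,\infty)$ spaces}, arXiv:2308.16294.
\bibitem{CFP} M. Caselli, M. Freguglia, N. Picenni, \emph{A nonlocal approximation of the area in codimension two}, arXiv:2406.13696.
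\bibitem{FFM} I. Fonseca, N. Fusco, P. Marcellini, \emph{On the total variation of the Jacobian}, J. Funct. Anal. 207 (2004).
\bibitem{Gigli} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).
\bibitem{HNW} E. Hupp, A. Naber, K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. 29 (2025).
\bibitem{Jerrard} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999).
\bibitem{JS} R. L. Jerrard, H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations 14 (2002).
\bibitem{LY} T. Laux, N. K. Yip, \emph{Analysis of thresholding for codimension two motion by mean curvature: a gradient-flow approach}, arXiv:1804.00747.
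\bibitem{Liu} F.-C. Liu, \emph{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. 26 (1977).
\bibitem{Miranda} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).
\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\RR^n$}, arXiv:2608.18068.
\bibitem{Sandier} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998).
\bibitem{Solci} M. Solci, \emph{Nonlocal-interaction vortices}, arXiv:2302.06526.
\end{thebibliography}
\end{document}
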